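\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand\pf{\noindent{\bf Proof. }}
\newcommand\qed{\hfill\framebox(5,5){~}}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\End}{{\rm{End}}}
\newcommand{\ad}{{\rm{ad}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Engel's theorem for abstract root subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two abelian subgroups $A$ and $B$ of a group form a unipotent pair if $\la A,B\ra$ has class at most two and $[a,B]=[A,b]=[A,B]$ for all nontrivial $a\in A$ and $b\in B$. We prove that a normal set of subgroups of order greater than two, any two of which form a unipotent pair, generates a locally nilpotent group. This gives a Baer--Suzuki theorem for abstract root subgroups with no finiteness assumption. For subgroups of order two, where the question is the open problem on left $3$-Engel involutions, we obtain a partial result.
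\end{abstract}

\section{Introduction}

Engel's theorem and its relatives allow us to detect nilpotence on very small pieces of an algebraic structure. In a finite group, an element that generates a nilpotent subgroup with each of its conjugates lies in the Fitting subgroup. This is the Baer--Suzuki theorem (see \cite{b}). Golod's examples \cite{g} show that it fails for infinite groups, even when the Fitting subgroup is replaced by the largest locally nilpotent normal subgroup, the \emph{Hirsch--Plotkin radical}. So in general the subgroups generated by two conjugates have to be restricted further.

An element that generates a group of class at most two with each of its conjugates is a \emph{left $3$-Engel element}. It is an open problem whether such an element always lies in the Hirsch--Plotkin radical. This is the group-theoretic counterpart of the theorem of Kostrikin and Zelmanov \cite{kz} on Lie algebras generated by sandwiches. Jabara and Traustason \cite{jt} give a positive answer for elements of odd order. Hadjievangelou and Traustason \cite{ht} give one for elements of any order, under the additional assumption that any three conjugates generate a group of class at most three. This assumption is a real restriction, since by Traustason \cite{tr} three conjugates can generate a group of class five.

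Groups of Lie type supply the most natural pairs of subgroups of class two. For a group $A$, let $A^\#$ denote its set of nontrivial elements. We say that two nontrivial abelian subgroups $A$ and $B$ form a \emph{unipotent pair} if $\la A,B\ra$ is nilpotent of class at most two and
\begin{equation}\label{pair}
[a,B]=[A,b]=[A,B]\quad\mbox{for all $a\in A^\#$ and $b\in B^\#$.}
\end{equation}
In particular, commuting subgroups form a unipotent pair. Following Timmesfeld \cite{t2}, a normal generating set $\Sigma$ of nontrivial abelian subgroups is a set of \emph{abstract root subgroups} if any $A,B\in\Sigma$ either commute, or form a unipotent pair with $[A,B]\in\Sigma$, or are \emph{opposite}. The last condition means that $A$ and $B$ are the unipotent subgroups of a rank one group $\la A,B\ra$. The main examples are the long root subgroups of groups of Lie type. Abstract root subgroups of order two are generated by the $\{3,4\}^+$-transpositions of \cite{t1}.

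In this setting the Engel problem asks whether the absence of opposite pairs forces local nilpotence. The theorem of \cite{jt} applies when all elements of the root subgroups have odd order. It does not cover characteristic two or characteristic zero. We settle the question for all root subgroups with more than two elements. We do not need to assume that $[A,B]\in\Sigma$.

\begin{thm}\label{mainthm}
Let $\Sigma$ be a normal set of abelian subgroups of a group $G$. Suppose that every member of $\Sigma$ has more than two elements and that any two members form a unipotent pair. Then any $r$ members of $\Sigma$ generate a nilpotent group whose class is bounded in terms of $r$ alone. In particular, $\la\Sigma\ra$ is locally nilpotent.
\end{thm}

\begin{cor}\label{baersuzuki}
Let $\Sigma$ be a set of abstract root subgroups of $G$, each with more than two elements. Then $A\in\Sigma$ lies in the Hirsch--Plotkin radical of $G$ if and only if no member of $\Sigma$ is opposite to $A$.
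\end{cor}

For subgroups of order two, condition (\ref{pair}) is empty, and the local nilpotence in Theorem \ref{mainthm} becomes exactly the open problem for left $3$-Engel involutions. We do not solve that problem. We also do not solve its special case for abstract root subgroups of order two. We can treat this special case when the group has a suitable module.

\begin{thm}\label{ordertwo}
Let $G$ be generated by a normal set $D$ of involutions such that $[x,y]\in D\cup\{1\}$ for all $x,y\in D$. Suppose that $G$ has a faithful $\F_2G$-module, of arbitrary dimension, that contains no nonzero free submodule for any dihedral subgroup $\la x,y\ra$ of order $8$ with $x,y\in D$. Then $G$ is a locally finite $2$-group.
\end{thm}

The condition on the module says that $(x-1)(y-1)(x-1)(y-1)$ acts as zero for all $x,y\in D$. The closest result known to us is the criterion of Ren and Yue \cite[Lemma 3.4]{ry}. They show that the shorter relation $(x-1)(y-1)(x-1)=0$, for square-zero $x-1$ and $y-1$, implies the three-generator condition of \cite{ht}. Under the hypotheses of Theorem \ref{ordertwo} that condition can fail.

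Our proofs go as follows. In Theorem \ref{mainthm} we let the abelian group $A[A,B]$ act on the conjugates of a third root subgroup $C$. Comparing two different nontrivial elements of one root subgroup, we show that $[A,B]$ commutes with $[A,C]$, and this makes \cite{ht} applicable. In Theorem \ref{ordertwo} these two groups need not commute. However, we show that their commutator lies in $1+S$, where $S$ is an algebra generated by sandwiches. We then apply the sandwich theorem twice, once to $S$ and once to the remaining quotient of $G$.

The paper has the following structure. In Section \ref{sec:sets}, we recall the results of \cite{ht} and put them in a form suited to sets of subgroups. Section \ref{sec:rings} contains the version of the Kostrikin--Zelmanov theorem that we need. In Section \ref{sec:three}, we study three root subgroups of order greater than two. Section \ref{sec:two} deals with order two and proves Theorem \ref{ordertwo}. The final section completes the proofs of Theorem \ref{mainthm} and Corollary \ref{baersuzuki}.

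\section{Strong sandwich sets}\label{sec:sets}

In this section we give a criterion for a normal set of subgroups to generate a locally nilpotent group. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer commutators are left-normed.

\begin{defn}
A subset $X$ of a group is a \emph{strong sandwich set} if, for all $a,b,c\in X$ and $f,g\in\la X\ra$, the group $\la a,b^f\ra$ has class at most two and the group $\la a,b^f,c^g\ra$ has class at most three.
\end{defn}

The following is due to Hadjievangelou and Traustason. See Section 2 and Theorem 1.1 of \cite{ht}.

\begin{thm}\label{htthm}
Let $X$ be a strong sandwich set.
\begin{itemize}
\item[{\rm(i)}] If $a,b\in X$, then $X\cup\{[a,b]\}$ is a strong sandwich set.
\item[{\rm(ii)}] If $X$ is finite, then $\la X\ra$ is nilpotent.\qed
\end{itemize}
\end{thm}

Let $\Sigma$ be a normal set of abelian subgroups, any two of which generate a group of class at most two. For $A\in\Sigma$, we set
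\[
N_A=\la A,\,[A,B]\mid B\in\Sigma\ra.
\]

\begin{lem}\label{criterion}
Suppose that $[[A,B],[A,C]]=1$ for all $A,B,C\in\Sigma$. Then every $N_A$ is abelian, and the union $X$ of the members of $\Sigma$ is a strong sandwich set. In particular, $\la\Sigma\ra$ is locally nilpotent.
\end{lem}

\pf The group $A$ centralises every $[A,B]$, so $N_A$ is abelian. It contains $A^x$ for every $x\in X$. Since $X$ is closed under inverses and contains $1$, it follows that
\begin{equation}\label{twosteps}
[A,A^{xy}]=1\quad\mbox{for all $A\in\Sigma$ and $x,y\in X$.}
\end{equation}
Take $a\in A$, $b\in B$ and $c\in C$, where $A,B,C\in\Sigma$, and set $p=[a,b]$ and $d=[p,c]$. We have
\[
d=(a^b)^{-1}\,a\,(a^c)^{-1}\,a^{bc}=b^{-1}\,b^a\,(b^{ac})^{-1}\,b^c=(c^p)^{-1}c.
\]
Note that $p=a^{-1}a^b$ is a product of two elements of $X$. By (\ref{twosteps}), these three expressions show that $d$ centralises $A$, $B$ and $C$, respectively.

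Now consider $[x_1,x_2,x_3,x_4]$, where each $x_i$ is chosen from one of $A$, $B$ and $C$. If $x_4$ is chosen from the same subgroup as an earlier entry, then the commutator is trivial by the above. Otherwise $x_1,x_2,x_3$ come from two of the subgroups, and already $[x_1,x_2,x_3]=1$. Hence $\la A,B,C\ra$ has class at most three. As $X$ is normal, it is a strong sandwich set. The last claim follows from Theorem \ref{htthm} (ii).\qed

\section{Sandwiches in associative rings}\label{sec:rings}

We need the Kostrikin--Zelmanov theorem for additive subgroups, rather than for single elements. The argument in this section is Chanyshev's proof of that theorem, as presented in \cite{v}. We include it because our formulation is slightly different.

Consider words in the ordered letters $1,\ldots,r$, and compare words of equal length lexicographically. A nonempty word is \emph{standard} if it is greater than each of its proper cyclic shifts. Every standard word of length at least two is a product of two standard words. The next statement is a consequence of Theorem 3.1.10 of \cite{v}.

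\begin{lem}\label{words}
There is a number $N(r)$ such that every word of length greater than $N(r)$ has a subword $cdc$, where $c$ is standard and $d$ is standard or empty.\qed
\end{lem}

Let $R$ be an associative ring and $L$ be a Lie subring of $R$. An additive subgroup $\fa$ of $L$ is a \emph{sandwich subgroup} if $\fa\fa=0$ and $\fa L\fa=0$ in $R$.

\begin{prop}\label{kzprop}
If $\fa_1,\ldots,\fa_r$ are sandwich subgroups of $L$, then every product in $R$ of more than $N(r)$ factors from $\fa_1\cup\cdots\cup\fa_r$ is zero.
\end{prop}

\pf We first check that $[\fb,\fd]$ is a sandwich subgroup whenever $\fb$ and $\fd$ are. Let $b,b'\in\fb$, $d,d'\in\fd$ and $u\in L$. All four terms of $(bd-db)(b'd'-d'b')$ are zero. In $(bd-db)u(b'd'-d'b')$, the terms $bdud'b'$ and $dbub'd'$ are zero. Also,
\[
bdub'd'=bd[u,b']d'+bdb'ud'=0,
\]
and $dbud'b'=0$ by symmetry.

For a word $w=i_1\cdots i_n$, let $\fa_w$ be the additive span of $\fa_{i_1}\cdots\fa_{i_n}$. Let $\fa_{<w}$ be the sum of the $\fa_{w'}$ over all words $w'<w$ of length $n$. To each standard word $c$ we attach a sandwich subgroup $\fc(c)$. For a letter $i$, we take $\fc(i)=\fa_i$. Otherwise we fix a factorisation $c=uv$ into standard words and take $\fc(c)=[\fc(u),\fc(v)]$. Since $vu<uv$, induction on the length gives
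\[
\fc(c)+\fa_{<c}=\fa_c+\fa_{<c}.
\]

If $w$ has length greater than $N(r)$, then $w=w_1cdcw_2$ as in Lemma \ref{words}. Omitting the factors that belong to empty words, we obtain
\[
\fa_w\subseteq\fa_{w_1}\fc(c)\fc(d)\fc(c)\fa_{w_2}+\fa_{<w}=\fa_{<w}.
\]
Induction along the lexicographic order now yields $\fa_w=0$.\qed

\section{Three root subgroups}\label{sec:three}

Throughout this section $\Sigma$ satisfies the hypotheses of Theorem \ref{mainthm}. Our goal is to verify the condition of Lemma \ref{criterion}. We fix $A,B,C\in\Sigma$ and set $P=[A,B]$. We may assume that $P\ne1$.

Commutation is bimultiplicative in a group of class two. Hence (\ref{pair}) says that the maps $b\mapsto[a,b]$, for $a\in A^\#$, and $a\mapsto[a,b]$, for $b\in B^\#$, are homomorphisms onto $P$. In particular, no element of $A^\#$ is central in $\la A,B\ra$. So
\[
E=AP=A\times P
\]
is abelian. Every element of $E\setminus P$ has the form $a[a,b]=a^b$, and hence it lies in a member of $\Sigma$. Furthermore, $E=AA^t$ for every $t\in B^\#$.

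\begin{lem}\label{Wabelian}
The group $W=\la C^e\mid e\in E\ra$ is abelian.
\end{lem}

\pf If $A'\in\Sigma$, then the conjugates of $C$ under $A'$ lie in the abelian group $C[C,A']$. Hence $C$ commutes with $C^e$ for all $e\in E\setminus P$. For $a\in A$, let
\[
K_a=\la C^{ap}\mid p\in P\ra.
\]
These groups generate $W$, and we have shown that $[K_a,K_{a'}]=1$ whenever $a\ne a'$.

Since $|A|>2$, we can select distinct $a,a'\in A^\#$. By (\ref{pair}),
\[
C^{a'}\le C[C,A]=C[C,a]=\la C,C^a\ra\le K_1K_a.
\]
The group on the right centralises $K_{a'}$, so $C^{a'}$ is central in $K_{a'}$. Conjugating by $P$, we see that $K_{a'}$ is abelian. All the groups $K_a$ are conjugate under $A$, and the claim follows.\qed

\medskip
We now write $W$ additively and view it as a module for the abelian group $E$. For $e\in E$, let $\bar e$ be the operator $e-1$, so that $w\bar e=[w,e]$. Let $A'\le E$ be a member of $\Sigma$. As $A'$ and $C$ form a unipotent pair, the subgroup $[C,A']$ of $W$ is fixed pointwise by $A'$, and
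\begin{equation}\label{module}
[C,A']=C\bar e=\{c\bar f\mid f\in A'\}\quad\mbox{for all $e\in A'^{\#}$ and $0\ne c\in C$.}
\end{equation}

\begin{lem}\label{rigid}
Let $t\in B^\#$ and set $A_1=A$, $A_2=A^t$ and $Q_i=[C,A_i]$. Suppose that $P$ does not centralise $Q_1$. Then, for $\{i,j\}=\{1,2\}$,
\begin{itemize}
\item[{\rm(i)}] no element of $A_j^\#$ centralises $Q_i$; and
\item[{\rm(ii)}] no nonzero element of $Q_i$ is fixed by $A_j$.
\end{itemize}
\end{lem}

\pf Since $E=A_1A_2$ and $A_1$ centralises $Q_1$, our assumption means that $c\bar a_1\bar a_2\ne0$ for some $c\in C$, $a_1\in A_1$ and $a_2\in A_2$. This condition is symmetric in the two indices, so we may take $i=1$ and $j=2$.

Let $f\in A_2^\#$. By (\ref{module}), $c\bar a_2=c'\bar f$ for some $c'\in C$. Then $c'\bar a_1\bar f=c\bar a_1\bar a_2\ne0$, so $f$ does not centralise $Q_1$. This proves (i).

Suppose that $0\ne q\in Q_1$ is fixed by $A_2$. Select $a\in A_1^\#$ and write $q=c''\bar a$ with $0\ne c''\in C$. By (\ref{module}), every element of $Q_2$ has the form $c''\bar f$ with $f\in A_2$. Since $c''\bar f\bar a=q\bar f=0$, the element $a$ centralises $Q_2$. This contradicts (i).\qed

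\medskip
To finish, we bring in a third conjugate of $A$ inside $E$.

\begin{prop}\label{commute}
We have $[[A,B],[A,C]]=1$.
\end{prop}

\pf Suppose not, so that Lemma \ref{rigid} applies to every $t\in B^\#$. The group $A\cap A^t$ centralises $[C,A]$, and so it is trivial by part (i). Therefore
\begin{equation}\label{nonsingular}
[x,t]\ne1\quad\mbox{for all $x\in A^\#$ and $t\in B^\#$.}
\end{equation}

Fix $t\in B^\#$ and keep the notation of Lemma \ref{rigid}. Select distinct $x_1,x_2\in A^\#$. Choose $s\in B$ with $[x_1,s]=[x_2,t]$, and then $y\in A$ with $[y,t]=[x_2,s]$. By (\ref{nonsingular}), we have $s\ne1$. Hence $[x_1,s]\ne[x_2,s]$, which means that $y\ne x_2$. The elements $e_i=x_i^s$ are nontrivial elements of $A^s\in\Sigma$. They factor as $e_i=a_if_i$, where
\[
a_1=x_1x_2^{-1},\qquad f_1=x_2^t,\qquad a_2=x_2y^{-1},\qquad f_2=y^t.
\]
Note that $a_i\in A_1$ and $f_i\in A_2$, and that $a_1\ne1$ and $f_1\ne f_2$.

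Let $c\in C$. Applying (\ref{module}) to $A^s$, we find $c'\in C$ with $c\bar e_1=c'\bar e_2$. Since $\bar e_i=\bar a_i+\bar f_i+\bar a_i\bar f_i$, this equation reads $q_1+q_2+m=0$, where
\[
q_1=c\bar a_1-c'\bar a_2\in Q_1,\qquad q_2=c\bar f_1-c'\bar f_2\in Q_2,\qquad m=c\bar a_1\bar f_1-c'\bar a_2\bar f_2.
\]
The operators commute and $A_i$ centralises $Q_i$, so $m$ is fixed by both $A_1$ and $A_2$. Thus $q_1=-q_2-m$ is fixed by $A_2$, and $q_2=-q_1-m$ is fixed by $A_1$. By Lemma \ref{rigid} (ii), $q_1=q_2=0$. It follows that
\[
0=m=c\bar a_1(f_1-f_2).
\]
As $c$ was arbitrary and $C\bar a_1=Q_1$, the element $f_1f_2^{-1}\in A_2^\#$ centralises $Q_1$. This contradicts Lemma \ref{rigid} (i).\qed

\section{Root subgroups of order two}\label{sec:two}

In this section we prove Theorem \ref{ordertwo}. We begin with an example showing that Proposition \ref{commute} fails for order two, even under the hypotheses of that theorem.

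Let $K=\la y,z\ra$ be dihedral of order $8$, with $y$ and $z$ involutions. Let $G=(K\times K)\la x\ra$, where the involution $x$ interchanges the factors. Let $D$ consist of the conjugates of $x$ and the involutions $(k,k')$ for which $k=1$, $k'=1$ or $kk'\in Z(K)$. This is a normal generating set. It is closed under nontrivial commutators, since
\[
[x,(k,k')]=(k'k,kk')\ \mbox{ for $(k,k')\in D$},\qquad [x,x^{(k,1)}]=(k^2,k^2)\ \mbox{ for $k\in K$},
\]
and commutators in $K\times K$ lie in $Z(K)\times Z(K)$. The group $K$ has a faithful module of dimension three over $\F_2$. So $G$ has one of dimension six, which is too small to contain a free module for a group of order $8$. However, $[x,(y,1)]=(y,y)$ does not commute with $[x,(z,1)]=(z,z)$.

Now let $G$ and $D$ be as in Theorem \ref{ordertwo}, and let $V$ be the given module. We identify $G$ with its image in $\End(V)$ and set $D_1=D\cup\{1\}$. For $x\in D_1$, we write $\bar x=x-1$, so that $\bar x^2=0$. To distinguish it from the group commutator, we denote the Lie product of $\End(V)$ by $u\circ v=uv+vu$.

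Any two elements $x,y\in D$ either commute or generate a dihedral group of order $8$. In the first case $\bar x\bar y\bar x\bar y=0$. In the second case $\bar x\bar y\bar x\bar y$ is the sum of the elements of $\la x,y\ra$. This sum spans the socle of the group algebra of $\la x,y\ra$, so a vector that it does not annihilate generates a free module. Hence our hypothesis gives
\begin{equation}\label{norm}
\bar x\bar y\bar x\bar y=0\quad\mbox{for all $x,y\in D_1$.}
\end{equation}
Expanding $[x,y]=(xy)^2$ and $y^x=xyx$, we now obtain
\begin{align}
\overline{[x,y]}&=\bar x\circ\bar y+\bar x\bar y\bar x+\bar y\bar x\bar y,\label{comm}\\
\overline{y^x}&=\bar y+\bar x\circ\bar y+\bar x\bar y\bar x.\label{conj}
\end{align}
Let $L$ be the span of all $\bar x$, and let $I$ be the span of all $\bar x\bar y\bar x$, for $x,y\in D$. Both spaces are invariant under conjugation by $G$.

\begin{lem}\label{ideal}
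The space $L$ is a Lie algebra and $I$ is an ideal of $L$.
\end{lem}

\pf By (\ref{comm}) and (\ref{conj}), $\bar x\bar y\bar x=\overline{[x,y]}+\overline{x^y}+\bar x$, and so $I\subseteq L$. Then (\ref{conj}) shows that $\bar x\circ\bar y\in L$. Next, let $u\in I$ and $x\in D$. As $u\in L$, we have $\bar xu\bar x\in I$. Therefore $u\circ\bar x=u^x+u+\bar xu\bar x\in I$.\qed

\medskip
The following lemma is the main step.

\begin{lem}\label{sandwich}
For $x,y\in D$, the element $\pi=\bar x\bar y\bar x$ satisfies $\pi^2=0$ and $\pi L\pi=0$.
\end{lem}

\pf Clearly, $\pi^2=0$. Set $b=[x,y]\in D_1$. This element commutes with $x$, and (\ref{norm}) and (\ref{comm}) give $\pi=\bar x\bar b=\bar b\bar x$.

Let $u\in D$ and $c=[b,u]\in D_1$. Then $b$ commutes with $c$, and $bc=b^u$ lies in $D_1$. Since $\overline{bc}=\bar b+b\bar c$, we have $\bar x\,\overline{bc}=\pi+b\bar x\bar c$. We apply (\ref{norm}) to the pairs $(x,bc)$ and $(x,c)$. As $b$ commutes with $\bar x$, $\bar c$ and $\pi$, and as $\pi\bar x=0$, we get
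\[
0=(\pi+b\bar x\bar c)^2=b\,\bar x\bar c\pi+(\bar x\bar c)^2=b\,\bar x\bar c\pi.
\]
Thus $\bar x\bar c\pi=0$. Now substitute $\bar c=\bar b\bar u+\bar u\bar b+\bar b\bar u\bar b+\bar u\bar b\bar u$ and use $\bar b\pi=0$. This yields
\[
0=\pi\bar u\pi+\bar x(\bar u\bar b\bar u\bar b)\bar x.
\]
The last term vanishes by (\ref{norm}). Hence $\pi\bar u\pi=0$ for all $u\in D$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{ordertwo}. } Let $S$ be the associative subalgebra, without identity, generated by $I$. Every finite subset of $S$ lies in a subalgebra generated by finitely many elements $\bar x\bar y\bar x$. By Lemma \ref{sandwich} and Proposition \ref{kzprop}, this subalgebra is nilpotent and hence finite. So $1+S$ is a locally finite $2$-group. It is normalised by $G$, and thus
\[
M=G\cap(1+S)
\]
is a locally finite normal $2$-subgroup of $G$.

Let $x,y,z\in D$, and set $p=[x,y]$ and $q=[x,z]$. Both lie in $D_1$. Applying (\ref{comm}) three times and using Lemma \ref{ideal}, we find that
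\[
\overline{[p,q]}\equiv\bar p\circ\bar q\equiv(\bar x\circ\bar y)\circ(\bar x\circ\bar z)\pmod I.
\]
On the other hand, $\bar x^2=0$ implies that
\[
(\bar x\circ\bar y)\circ(\bar x\circ\bar z)=(\bar x\bar y\bar x)\circ\bar z+(\bar x\bar z\bar x)\circ\bar y+\bar x(\bar y\circ\bar z)\bar x,
\]
and all three terms on the right lie in $I$. Therefore $[p,q]\in M$.

This shows that the images in $G/M$ of the groups $\la x\ra$, $x\in D$, satisfy the hypothesis of Lemma \ref{criterion}. So $G/M$ is locally nilpotent. Being generated by involutions, it is a locally finite $2$-group. By Schmidt's theorem \cite[14.3.1]{r}, an extension of one locally finite group by another is locally finite, and the result follows.\qed

\medskip
We remark that (\ref{norm}) holds automatically on every elementary abelian normal $2$-subgroup $U$ of $G$. Indeed, for $v\in U$ and noncommuting $x,y\in D$, the relation $(x^vy)^4=1$ says that the sum of the elements of $\la x,y\ra$ annihilates $v$. What we do not know is how to proceed when no faithful module of this kind is given.

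\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

Let $\Sigma$ be as in Theorem \ref{mainthm}, and let $X$ be the union of its members. By Proposition \ref{commute} and Lemma \ref{criterion}, the group $\la\Sigma\ra$ is locally nilpotent, $X$ is a strong sandwich set, and every $N_A$ is abelian. It remains to bound the class of the group generated by $r$ members of $\Sigma$, which may well be infinite.

Set $X_1=X$ and $X_{k+1}=X_k\cup\{[v,h]\mid v,h\in X_k\}$. Each $X_k$ is a normal set. By Theorem \ref{htthm} (i), their union $\widehat X$ is a strong sandwich set.

\begin{lem}\label{closure}
If $a\in A\in\Sigma$ and $g\in\widehat X$, then $[a,g]\in N_A$.
\end{lem}

\pf For $g\in X_1$, this is the definition of $N_A$. Suppose that the claim holds on $X_k$, and let $g=[v,h]=v^{-1}v^h$ with $v,h\in X_k$. Since $\la a,v\ra$ has class at most two, $[a,v^{-1}]=[a,v]^{-1}$ commutes with $v$. Since $\la a,v,h\ra$ has class at most three, it also commutes with $[v,h]$. Hence it commutes with $v^h$, and so
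\[
[a,g]=[a,v^h]\,[a,v^{-1}]^{v^h}=[a,v^h]\,[a,v]^{-1}.
\]
Both factors lie in $N_A$, because $v,v^h\in X_k$.\qed

\medskip
Let $A_1,\ldots,A_r\in\Sigma$. Choose finite subsets $Y_i\subseteq A_i$, and let $H$ be the nilpotent group that they generate. Consider the graded Lie ring
\[
\Lambda=\bigoplus_{k\ge1}\gamma_k(H)/\gamma_{k+1}(H).
\]
It is spanned by the classes of the left-normed commutators in the elements of the $Y_i$, and all these commutators lie in $\widehat X$. For $u\in\Lambda$, let $\ad\,u$ be the map $z\mapsto[z,u]$, acting on the right.

Let $a,a'\in Y_i$ and $w,g\in\widehat X$. As $N_{A_i}$ is abelian and contains $A_i$, Lemma \ref{closure} gives
\[
[w,a,a']=1\quad\mbox{and}\quad[[w,a],[g,a']]=1.
\]
We use the same letters $a$ and $a'$ for their classes in degree one. The first relation implies that $\ad\,a\cdot\ad\,a'=0$. The second implies that $\ad\,a\cdot\ad\,[u,a']=0$ for all $u\in\Lambda$. Together they yield $\ad\,a\cdot\ad\,u\cdot\ad\,a'=0$.

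Thus the additive span $\fa_i$ of $\{\ad\,a\mid a\in Y_i\}$ is a sandwich subgroup of the Lie subring $\ad\,\Lambda$ of $\End(\Lambda)$. By Proposition \ref{kzprop}, $\Lambda$ vanishes in all degrees greater than $N(r)+1$. Since $H$ is nilpotent, its class is at most $N(r)+1$. This bound does not depend on the sets $Y_i$, and every finite subset of $\la A_1,\ldots,A_r\ra$ lies in such a group $H$. Hence $\la A_1,\ldots,A_r\ra$ is nilpotent of class at most $N(r)+1$, which proves Theorem \ref{mainthm}.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{baersuzuki}. } Let $\Sigma_0$ be the set of those members of $\Sigma$ that have no opposite. It is a normal set, and any two of its members form a unipotent pair. By Theorem \ref{mainthm}, $\la\Sigma_0\ra$ is a locally nilpotent normal subgroup of $G$.

Conversely, suppose that $B$ is opposite to $A$. The rank one group $\la A,B\ra$ acts doubly transitively on its conjugates of $A$. There are at least three of these, and $B$ is among them (see Chapter I of \cite{t2}). A point stabiliser in this action is a maximal subgroup that is not normal. Maximal subgroups of locally nilpotent groups are normal \cite[12.1.5]{r}, so $\la A,B\ra$ is not locally nilpotent. As it lies in the normal closure of $A$, the subgroup $A$ is not contained in the Hirsch--Plotkin radical.\qed

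\begin{thebibliography}{99}

\bibitem{b} R. Baer, Engelsche Elemente Noetherscher Gruppen, \emph{Math. Ann.} {\bf 133} (1957), 256--270.

\bibitem{g} E. S. Golod, Some problems of Burnside type, \emph{Proc. Internat. Congr. Math. (Moscow, 1966)}, Mir, Moscow, 1968, 284--289.

\bibitem{ht} A. Hadjievangelou and G. Traustason, Sandwich groups and (strong) left $3$-Engel elements in groups, arXiv:2303.16693.

\bibitem{jt} E. Jabara and G. Traustason, Left $3$-Engel elements of odd order in groups, \emph{Proc. Amer. Math. Soc.} {\bf 147} (2019), 1921--1927.

\bibitem{kz} A. I. Kostrikin and E. I. Zelmanov, A theorem on sandwich algebras, \emph{Trudy Mat. Inst. Steklov.} {\bf 183} (1990), 106--111.

\bibitem{ry} M. Ren and M. Yue, No group variety is inherently nonfinitely based, arXiv:2612.43719.

\bibitem{r} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, second edition, Springer, New York, 1996.

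\bibitem{t1} F. G. Timmesfeld, A characterization of the Chevalley- and Steinberg-groups over $F_2$, \emph{Geom. Dedicata} {\bf 1} (1973), 269--321.

\bibitem{t2} F. G. Timmesfeld, \emph{Abstract Root Subgroups and Simple Groups of Lie-Type}, Birkh\"auser, Basel, 2001.

\bibitem{tr} G. Traustason, Left $3$-Engel elements in groups of exponent $5$, \emph{J. Algebra} {\bf 414} (2014), 41--71.

\bibitem{v} M. Vaughan-Lee, \emph{The Restricted Burnside Problem}, second edition, Oxford University Press, 1993.

\end{thebibliography}

\end{document}
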